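\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[mathscr]{eucal}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{exem}[equation]{Example}
\newtheorem{rema}[equation]{Remark}
\newtheorem{remas}[equation]{Remarks}

\newcommand\RR{\mathbf R}
\newcommand\CC{\mathbf C}
\newcommand\ZZ{\mathbf Z}
\newcommand\FF{\mathscr F}
\newcommand\GG{\mathscr G}
\newcommand\OO{\mathscr O}
\newcommand\VV{\mathscr V}
\newcommand\LE{\mathfrak e}
\newcommand\LF{\mathfrak f}
\newcommand\LG{\mathfrak g}
\newcommand\LH{\mathfrak h}
\newcommand\LN{\mathfrak n}
\newcommand\inv{^{-1}}
\newcommand\oo{^{\mathrm o}}
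\newcommand\e[1]{\mathrm e^{#1}}
\newcommand\x{\times}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator\ann{ann}
\DeclareMathOperator\drag{drag}
\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\Ker{Ker}

\title{Symplectic Imprimitivity for Arbitrary Lie Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53D20, 53D17, 17B08, 22D30}

\begin{document}

\begin{abstract}
Ziegler's imprimitivity theorem recognizes the hamiltonian $G$-spaces that are induced from a closed subgroup. We extend it to all Lie subgroups by admitting noncommutative systems of imprimitivity, and we answer a question of his by proving that transitive systems are automatically smooth. As a result the symplectic Mackey machine applies to every normal Lie subgroup, whether or not the little groups are closed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

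\section*{Introduction}

Mackey's description of the representations of a group extension \cite{M58} has two ingredients: a criterion for a representation to be induced, and the assumption that the group acts tamely on the dual of the normal subgroup. Takesaki \cite{T67} and Green \cite{G78} later treated the criterion and its application together, by letting a noncommutative algebra take the place of the functions on $G/H$. Symplectic geometry has its own notion of induction \cite{KKS78}, for which Ziegler \cite{Z96,Z14} obtained both the criterion, or \emph{imprimitivity theorem}, and the ensuing \emph{normal subgroup analysis}.

Each of his two theorems retains a tameness assumption. The first \cite[3.9]{Z14} concerns closed subgroups $H$, and requires the projection $X\to G/H$ defined by the system of imprimitivity to be smooth; whether this is automatic is left open in \cite[3.4a]{Z14}. The second \cite[9.1]{Z14} classifies the homogeneous hamiltonian $G$-spaces lying above a coadjoint orbit $U$ of a closed normal subgroup and its conjugates, \emph{provided that the little group $G_U$ is closed}. That proviso already fails for a solvable group of dimension seven \cite[7.7]{Z14}. Our purpose is to remove these assumptions. To do so we let a system of imprimitivity be any $G$-invariant set of complete hamiltonians which is stable under its own flows.

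Chapter I determines when induction from an arbitrary Lie subgroup produces a manifold \eqref{elementary}, and characterizes the hamiltonian $G$-spaces so produced \eqref{imprimitivity}. The characterization asks for neither closedness, commutativity nor transitivity. For homogeneous spaces it amounts to Pukánszky's condition \eqref{homogeneous}. Induction from non-closed subgroups was considered by Barbieri, Watts and Ziegler \cite{BWZ24}, who regard the result as a diffeological space and show that it carries a $2$-form and obeys Frobenius reciprocity. The earlier symplectic imprimitivity theorems known to us, including Landsman's treatment \cite{L98,L06} through Xu's Morita equivalence \cite{X91}, deal with closed subgroups. Our construction of the inducing space, once the required flows are available, is Ziegler's.

Chapter II classifies \emph{transitive} systems, a notion defined in purely set-theoretic terms. We follow the three steps of the Mackey machine, with the group $\FF$ generated by the flows in the role of the normal subgroup:
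\begin{itemize}
\item[--] Step 1 shows that the base of the system is automatically a Poisson manifold, whose symplectic leaves $U$ have Lie subgroups $G_U$ as stabilizers \eqref{smoothness}. This settles the question above \eqref{question}.
\item[--] Step 2 induces $X$ from a $G_U$-space over $U$ \eqref{induction_step}.
\item[--] Step 3 writes that space as a flat bundle \eqref{obstruction_step}.
\end{itemize}
The outcome is a formula $X=\Ind_{G_U}^G(\tilde U\x_\Gamma V)$, in which $V$ is unique and may be prescribed at will \eqref{synopsis}. The idea of viewing $\FF$ as a normal subgroup appears, for commutative systems and as a formal analogy, in \cite[10.5a]{Z14}. Step 3 is an equivariant form of the known structure of complete Poisson maps to symplectic manifolds \cite[\S7.6]{CW99}, and is modeled on the barycentric decompositions of Souriau \cite{S70} and of Iglesias-Zemmour and Ziegler \cite{IZ15}.

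Chapter III first deduces the normal subgroup analysis with no closedness or homogeneity assumption \eqref{machine}. Its last step, for closed normal subgroups, is due to \cite{IZ15}. Related descriptions of coadjoint orbits were given by Li \cite{L94}, and by Mykytyuk \cite{M10}, who allows non-closed connected normal subgroups of connected groups and exhibits the orbits as affine bundles. We then give a space which is induced from a dense subgroup but from no proper closed one \eqref{dense}. Finally we show that transitivity cannot be weakened to ergodicity in \eqref{synopsis}, but that for any system whatever, the image of the joint moment map is a disjoint union of induced manifolds \eqref{constituents}.

\specialsection*{\textbf{Chapter I: Imprimitivity for Lie Subgroups}}

\section{Geometric Preliminaries}

\subsection{Conventions}
Manifolds, Lie groups included, are nonempty, Hausdorff, second countable and of pure dimension. They need not be connected. A \emph{Lie subgroup} of $G$ is a subgroup, closed or not, with a Lie group structure making the inclusion smooth. As in \cite{Z14}, $G\oo$ is the identity component of $G$ and $\LG$ its Lie algebra; $g(x)$ and $Z(x)$ denote an action and its derivative; $G_x$ and $\LG_x$ are stabilizers; and $\ann(\cdot)$ is the annihilator in $\LG$ or $\LG^*$.

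On a symplectic manifold $(X,\sigma)$, the \emph{gradient} $\drag f$ is defined by $\sigma(\drag f,\cdot)=-df$, and the bracket by $\{f',f\}=Df'(\drag f)$. The second formula also defines $\drag f$ on a Poisson manifold. We call $f$ \emph{complete} if $\drag f$ is complete, and speak of $\e{t\drag f}$ as the \emph{flow of $f$}. A superscript $\sigma$ denotes the symplectic orthogonal. A \emph{hamiltonian $G$-space} $(X,\sigma,\Phi)$ has a $\sigma$-preserving action and an equivariant map $\Phi:X\to\LG^*$ such that $\la\Phi,Z\ra$ has flow $\e{tZ}$. Thus
\begin{equation}\label{moment}
\sigma(\delta x,Z(x))=\la D\Phi(x)(\delta x),Z\ra,
\qquad
\sigma(Z(x),Z'(x))=\la\Phi(x),[Z',Z]\ra.
\end{equation}
Isomorphisms respect actions, $2$-forms and moment maps. An \emph{equivalence} between two classes of spaces is an equivalence of categories, the arrows being the isomorphisms.

\subsection{Orbits and quotients}
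An injectively immersed submanifold $S\subset M$ is \emph{initial} if every smooth map into $M$ with values in $S$ is smooth into $S$. Countable unions of leaves of a foliation are initial, since they meet only countably many plaques of each chart. So are Lie subgroups, and orbits of Lie group actions \cite[2.3.12]{OR04}. We shall also use the following result \cite{S73,S74}; see \cite[\S3]{KMS93} for an exposition.

\begin{theo}[Stefan--Sussmann]\label{orbits}
Let $\VV$ be a set of complete vector fields, invariant under the group generated by their flows. Then the orbits of this group are connected initial submanifolds, whose tangent spaces are spanned by the values of the fields in $\VV$.
\end{theo}

When we say that a quotient $M/R$ \emph{is a manifold}, we mean that it has a manifold structure, necessarily unique, making $M\to M/R$ a submersion. By Godement's criterion \cite[5.9.5]{B67}, this holds iff $R$ is a closed submanifold of $M\x M$ on which the first projection is a submersion.

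\begin{lemm}\label{proper}
A free action of a Lie group $H$ on a manifold $L$ is proper iff $L/H$ is a manifold.
\end{lemm}

\begin{proof}
That free proper actions have manifold quotients is classical. Conversely, if $L/H$ is a manifold then $(h,l)\mapsto(h(l),l)$ is a bijective immersion of $H\x L$ onto the closed submanifold $R\subset L\x L$. The dimensions agree by Sard's theorem. So this map is a diffeomorphism onto $R$, and hence proper.
\end{proof}

\subsection{Blocks}
If $H$ is not closed, $G/H$ is not a manifold. We therefore describe equivariant maps $X\to G/H$ through their fiber at $eH$.

\begin{defi}\label{block}
Let $G$ act on a manifold $X$. A subset $C\subset X$ is a \emph{\textbf{block}} if
\begin{enumerate}[(i)]
\item its translates $g(C)$ cover $X$, and any two are equal or disjoint;
\item it is a countable union of leaves of a $G$-invariant foliation.
\end{enumerate}
\end{defi}

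A block always carries its structure of initial submanifold. Whenever a Lie subgroup $H$ acts on a manifold $C$, we let it act on $G\x C$ by $h(q,x)=(qh\inv,h(x))$, and write $G\x_HC$ for the set of orbits $[q,x]$.

\begin{prop}\label{blocks}
\textup{(a)} The stabilizer $H$ of a block $C\subset X$ is a Lie subgroup. It acts smoothly on $C$ and properly on $G\x C$, and $\varepsilon(q,x)=q(x)$ identifies the manifold $G\x_HC$ with $X$. For each $x\in C$, the map $Z\mapsto Z(x)$ induces an isomorphism $\LG/\LH\to T_xX/T_xC$.

\textup{(b)} Conversely, let a Lie subgroup $H$ act on a manifold $C$, properly on $G\x C$. Then $x\mapsto[e,x]$ identifies $C$ with a block of $G\x_HC$ having stabilizer $H$.
\end{prop}

\begin{proof}
(a): Suppose that $Z(x)\in T_xC$ for one $x\in C$. As the foliation is invariant, the curve $\e{tZ}(x)$ is everywhere tangent to it, and so stays in $C$. Hence $\e{tZ}\in H$ by (\ref{block}i), and therefore $Z(x')\in T_{x'}C$ for all $x'\in C$. Thus $\LH:=\{Z:Z(x)\in T_xC\}$ does not depend on $x$, and $\varepsilon$ has constant rank. Being onto, $\varepsilon$ is a submersion by Sard's theorem. This gives the stated isomorphism.

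It follows that $q\mapsto q(x)$ is transverse to the foliation, and pulls it back to a left invariant foliation of $G$ with tangent space $\LH$ at $e$. The group $H=\{q:q(x)\in C\}$ is a union of leaves. There are countably many, because $H$ is the image of the manifold $\{(q,x')\in G\x C:q(x)=x'\}$, each component of which goes into one leaf. So $H$ is initial, like $C$, and consequently its group laws and its action on $C$ are smooth. By (\ref{block}i) the fibers of $\varepsilon$ are the $H$-orbits, and \eqref{proper} gives properness.

(b): The foliation of $G\x C$ with tangent spaces $q\LH\x T_xC$ is invariant under $G$ and $H$, and contains the directions of the $H$-orbits. So it descends to a $G$-invariant foliation of the quotient. The injection $x\mapsto[e,x]$ is a local diffeomorphism into the leaves, and its image is that of the saturated set $H\x C$. The translates of this image are the fibers of $[q,x]\mapsto qH$.
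\end{proof}

\section{Induction from a Lie Subgroup}

\subsection{The construction}
Let $H$ be a Lie subgroup of $G$ and $(Y,\tau,\Psi)$ a hamiltonian $H$-space. Identify $T^*G$ with $G\x\LG^*$ by left translations. On two tangent vectors at $(q,m,y)$, the symplectic form of $T^*G\x Y$ then takes the value
\begin{equation}\label{form}
\la\delta m,Z'\ra-\la\delta'm,Z\ra+\la m,[Z',Z]\ra+\tau(\delta y,\delta'y),
\end{equation}
where $Z=q\inv\delta q$ and $Z'=q\inv\delta'q$. The action $(g,h)(q,m,y)=(gqh\inv,h(m),h(y))$ of $G\x H$ has moment map $(q(m),\Psi(y)-m_{|\LH})$. Reducing by $H$ at zero, as in \cite{KKS78,BWZ24}, we obtain
\begin{equation}\label{Ind}
\Ind_H^GY=G\x_HC_Y,
\qquad
C_Y=\{(m,y)\in\LG^*\x Y:m_{|\LH}=\Psi(y)\}.
\end{equation}
Note that $C_Y\to Y$ is a principal bundle under the vector group $\ann(\LH)$.

\begin{defi}
The space $Y$ is \emph{\textbf{inducible}} if $H$ acts properly on $G\x Y$. A hamiltonian $G$-space is \emph{\textbf{induced from $H$}} if it is isomorphic to $\Ind_H^GY$ for such a $Y$.
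\end{defi}

\subsection{First properties}
If $H$ is closed, every $Y$ is inducible. In general the condition is exactly what is needed:

\begin{prop}\label{elementary}
\textup{(a)} The quotient $\Ind_H^GY$ is a manifold iff $Y$ is inducible. It is then a hamiltonian $G$-space with moment map $[q,m,y]\mapsto q(m)$. In it, $C_Y$ is a block with stabilizer $H$, on which the $2$-form is the pull-back of $\tau$.

\textup{(b)} Let $Y$ be inducible, and let $f\in C^\infty(G\x_HY)$ be such that each $f_q=f([q,\cdot\,])$ is complete on $Y$. Then the pull-back of $f$ to $\Ind_H^GY$ is complete, and its flow covers $[q,y]\mapsto[q,\e{t\drag f_q}(y)]$.
\end{prop}

\begin{proof}
(a): If $Y$ is inducible, $H$ acts freely and properly on $T^*G\x Y$, which maps equivariantly to $G\x Y$. So Marsden--Weinstein reduction \cite{MW74} applies, and the claims on $C_Y$ follow from (\ref{blocks}b) and \eqref{form}.

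Conversely, if the quotient is a manifold then $H$ acts properly on $G\x C_Y$ \eqref{proper}. Suppose that $(q_i,y_i)$ and $(q_ih_i\inv,h_i(y_i))$ both converge in $G\x Y$. Then $h_i$ converges in $G$. Use a linear section of $\LG^*\to\LH^*$ to find a convergent sequence $m_i$ with $(m_i,y_i)\in C_Y$. Since the action of $H$ on $\LG^*$ extends to $G$, the sequence $h_i(m_i)$ converges too. Properness on $G\x C_Y$ now provides a subsequence of $h_i$ which converges in $H$.

(b): Lift $f$ to $T^*G\x Y$. Hamilton's equations say that $q$ is constant, that $y$ follows $\drag f_q$, and that the covector in $T^*_qG$ has velocity $-\partial f/\partial q$. They can be solved for all time, the last one by a quadrature. As the lifted function is $H$-invariant, its flow descends to that of the reduced function.
\end{proof}

\section{Noncommutative Imprimitivity}

\subsection{Systems and their bases}
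Let $(X,\sigma,\Phi)$ be a hamiltonian $G$-space.

\begin{defi}\label{system}
A \emph{\textbf{system of imprimitivity}} on $X$ is a set $\LF\subset C^\infty(X)$ of complete functions which is invariant under $G$, and under the group $\FF$ generated by the flows of its members.
\end{defi}

Any $G$-invariant set of complete functions generates a system, by taking all transforms under its flows. We write $\LF(x)$ for the span of the vectors $(\drag f)(x)$. This is the tangent space to the orbit $\FF(x)$ \eqref{orbits}, and $\LF(x)^\sigma$ is the common kernel of the $Df(x)$. The \emph{base} $B$ of $\LF$ is the image of
\begin{equation}\label{pi}
\pi:X\to\RR^\LF,\qquad\pi(x)=(f(x))_{f\in\LF}.
\end{equation}
For now it is only a set. Since $G$ normalizes $\FF$, the two generate a group $\GG=G\FF$ of transformations of $X$. This group preserves $\LF$, so it acts on $B$, and $G$ acts on $B/\FF$.

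\begin{defi}\label{transitive}
The system $\LF$ is \emph{\textbf{transitive}} if $G$ acts transitively on the set $B/\FF$. It is \emph{\textbf{adapted}} to a block $C$ if $\LF(x)+\LF(x)^\sigma\subset T_xC$ for all $x\in C$.
\end{defi}

\begin{remas}\label{commutative}
(a) Adaptedness says, infinitesimally, that the map $X\to G/H$ defined by $C$ factors through $B/\FF$.

(b) The systems of \cite{Z14} are those which are Poisson commutative subalgebras. For them $\FF$ acts trivially on $B$. The stabilizers of points of $B/\FF$ are then closed, being defined by equations $f(g(x))=f(x)$.
\end{remas}

\subsection{The canonical system of an induced space}
A dense subgroup leaves no functions on $G/H$ to pull back. We use instead the compactly supported functions on $G\x_HY$.

\begin{prop}\label{canonical}
Let $Y$ be inducible and $P=G\x_HY$. The pull-backs of the functions in $C_c^\infty(P)$ form a system of imprimitivity on $\Ind_H^GY$, with base $P$ and adapted to $C_Y$. Its $\FF$-orbits in $P$ are the sets $[q,Y']$, where $Y'$ is a component of $Y$.
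\end{prop}

\begin{proof}
Let $f\in C_c^\infty(P)$. The vector field $(0,\drag f_q)$ on $G\x Y$ is $H$-invariant, and vanishes outside the $H$-saturation of a compact set. The lifetimes of its integral curves are therefore bounded below, so it is complete. By (\ref{elementary}b) the pull-back of $f$ is complete, and its flow covers diffeomorphisms of $P$. These preserve $C_c^\infty(P)$, as does $G$. So we have a system $\LF$, whose base is clearly $P$.

The flows preserve $[e,Y]$ and hence its preimage $C_Y$, so $\LF(x)\subset T_xC_Y$. Also $\LF(x)^\sigma$ is the tangent space to the fiber of $\Ind_H^GY\to P$, which lies in $C_Y$ when $x$ does. Finally $y\mapsto[q,y]$ is an immersion, so the $\drag f_q$ span every tangent space of $Y$. Their flows are thus transitive on each component.
\end{proof}

\subsection{The imprimitivity theorem}
Let $C$ be any block of $X$, with stabilizer $H$. By (\ref{blocks}a), $\sigma$ puts $(T_xC)^\sigma$ in duality with $\LG/\LH$. So each $a\in\ann(\LH)$ defines a smooth field $\hat a$ along $C$ by
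\begin{equation}\label{ahat}
\hat a(x)\in(T_xC)^\sigma,
\qquad
\sigma(\hat a(x),Z(x))=\la a,Z\ra\quad(Z\in\LG),
\end{equation}
and $a\mapsto\hat a(x)$ is an isomorphism onto $(T_xC)^\sigma$. By \eqref{moment} we have $D\Phi(x)(\hat a(x))=a$. When $C$ is coisotropic, the $\hat a$ are vector fields on $C$.

\begin{theo}\label{imprimitivity}
Let $(X,\sigma,\Phi)$ be a hamiltonian $G$-space, and $C\subset X$ a block with stabilizer $H$. The following are equivalent:
\begin{enumerate}
\item[\textup{(a)}] for some inducible hamiltonian $H$-space $Y$, there is an isomorphism $X\to\Ind_H^GY$ which maps $C$ onto $C_Y$;
\item[\textup{(b)}] some system of imprimitivity on $X$ is adapted to $C$;
\item[\textup{(c)}] $C$ is coisotropic and the fields $\hat a$ are complete.
\end{enumerate}
The space $Y$ is then unique: it is the space of characteristic leaves of $C$. Moreover the isomorphisms $\Ind_H^GY_1\to\Ind_H^GY_2$ mapping $C_{Y_1}$ onto $C_{Y_2}$ are exactly the maps $[q,m,y]\mapsto[q,m,i(y)]$, where $i$ is an isomorphism $Y_1\to Y_2$.
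\end{theo}

\begin{proof}
Proposition \eqref{canonical} shows that (a) implies (b). We deduce (c) from (b) in steps 1--2, and (a) from (c) in steps 3--4, which follow \cite[3.9]{Z14}.

1. \emph{Under \textup{(b)}, $C$ is coisotropic and $\FF$ preserves each $\hat a$.} Taking orthogonals in \eqref{transitive} gives
\begin{equation}\label{inclusions}
(T_xC)^\sigma\subset\LF(x)\cap\LF(x)^\sigma\subset T_xC.
\end{equation}
By $G$-invariance the gradients of $\LF$ are everywhere tangent to the foliation in (\ref{block}ii). So $\FF$ acts on $C$. Let $\phi\in\FF$, $x\in C$ and $Z\in\LG$. As $\e{-tZ}\phi\,\e{tZ}$ belongs to $\FF$, it maps $x$ into $C$. Differentiating at $t=0$ we find
\[
D\phi(x)(Z(x))-Z(\phi(x))\in T_{\phi(x)}C.
\]
Since $\phi$ is symplectic, it follows that $D\phi(x)(\hat a(x))$ satisfies both conditions \eqref{ahat} at $\phi(x)$. It therefore equals $\hat a(\phi(x))$.

2. \emph{Under \textup{(b)}, each $\hat a$ is complete.} By \eqref{inclusions} and \eqref{orbits}, $\hat a$ restricts to a vector field on each orbit $\FF(x)$. There it is invariant under a transitive group of diffeomorphisms. So its maximal integral curves all have the same interval of definition, which must be $\RR$.

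3. \emph{Under \textup{(c)}, the characteristic leaves form a hamiltonian $H$-space.} The $\hat a$ span the kernel of $\sigma_{|C}$, an involutive distribution on which $D\Phi$ is injective. They are $\Phi$-related to constant fields, so they commute. We get an action of $A=\ann(\LH)$ on $C$, whose orbits are the characteristic leaves, and which satisfies
\begin{equation}\label{translation}
\Phi(\e{\hat a}(x))=\Phi(x)+a,
\qquad
h\,\e{\hat a}h\inv=\e{\widehat{h(a)}}\quad(h\in H).
\end{equation}
Composing $\Phi$ with a linear projection $\LG^*\to A$ gives an $A$-equivariant map $C\to A$. Hence $C$ is the product of $A$ with a fiber of this map. In particular $Y=C/A$ is a manifold and $C\to Y$ is a principal $A$-bundle. The closed form $\sigma_{|C}$ descends to a symplectic form $\tau$. By \eqref{translation} the $H$-action descends as well, and so does $\Phi_{|\LH}$, to an equivariant map $\Psi$. This is a moment map by \eqref{moment}.

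4. \emph{This space induces $X$.} The map $x\mapsto(m,y)=(\Phi(x),A(x))$ is a morphism $C\to C_Y$ of principal $A$-bundles over $Y$, hence a diffeomorphism. It is $H$-equivariant, so it identifies $X=G\x_HC$ with $G\x_HC_Y$. Thus $Y$ is inducible (\ref{elementary}a), and the actions and moment maps correspond. Lastly, the value of $\varepsilon^*\sigma$ on two tangent vectors to $G\x C$ is $\sigma(\delta x+Z(x),\delta'x+Z'(x))$. Expanding this by \eqref{moment} yields \eqref{form}, so the $2$-forms correspond too.

5. \emph{Isomorphisms and uniqueness.} By (\ref{elementary}a), the characteristic leaves of $C_Y$ are the fibers of $C_Y\to Y$. An isomorphism which maps $C_{Y_1}$ onto $C_{Y_2}$ does so diffeomorphically, blocks being initial. So it induces an isomorphism $i:Y_1\to Y_2$. As it preserves moment maps, it is $(m,y)\mapsto(m,i(y))$ on $C_{Y_1}$, and equivariance determines it elsewhere. Conversely every $i$ gives such an isomorphism.
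\end{proof}

\section{Homogeneous Spaces}

The criterion of \cite[5.1]{Z14} now extends to all Lie subgroups.

\begin{theo}\label{homogeneous}
A homogeneous hamiltonian $G$-space $(X,\sigma,\Phi)$ is induced from the Lie subgroup $H$ iff it has a point $x$ such that, with $m=\Phi(x)$,
\[
G_x\subset H,\qquad
\ann(\LH(m))\subset\LH,\qquad
m+\ann(\LH)\subset G(m).
\]
\end{theo}

\begin{proof}
If a block through $x$ has stabilizer $H$, then by (\ref{block}i) it equals $H(x)$, and $G_x\subset H$. Conversely if $G_x\subset H$, then $G\x_H(H/G_x)$ is the manifold $X$, so $C=H(x)$ is a block with stabilizer $H$ (\ref{proper}, \ref{blocks}b). By \eqref{moment}, the second condition says that $C$ is coisotropic. Assuming this, it remains by \eqref{imprimitivity} to see that the third is equivalent to completeness of the $\hat a$.

It is necessary by \eqref{translation}. If it holds, the line $m+ta$ lifts through the covering $\Phi:X\to G(m)$ to a curve $\gamma:\RR\to X$ with $\gamma(0)=x$. The maximal integral curve of $\hat a$ through $x$ is a restriction of $\gamma$. If its interval had a finite endpoint $T$, it would eventually stay in one plaque of a chart around $\gamma(T)$, and so converge in $C$. This contradicts maximality. The action of $H$ carries the conclusion to the other points of $C$.
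\end{proof}

\specialsection*{\textbf{Chapter II: The Analysis of Transitive Systems}}

\section{The Smoothness Step}

We must first put a manifold structure on the base. The following criterion uses no symplectic geometry.

\begin{lemm}\label{quotient}
Let $M$ be a manifold, $\LF\subset C^\infty(M)$, and $\VV$ a set of complete vector fields whose flows preserve $\LF$. Define $\pi$ by \eqref{pi}. Write $r(x)$ for the dimension of the span of the $Df(x)$, and $s(x)\leqslant r(x)$ for the rank of the matrix
\[
\bigl(Df(x)(\eta(x))\bigr)_{f\in\LF,\ \eta\in\VV}.
\]
Then this matrix depends only on $\pi(x)$. If $r$ and $s$ are equal to the same constant $k$, then the quotient $\pi(M)$ is a manifold, and $\Ker D\pi(x)$ is the common kernel of the $Df(x)$.
\end{lemm}

\begin{proof}
The entries are the derivatives at $t=0$ of $(f\circ\e{t\eta})(x)$, and $f\circ\e{t\eta}\in\LF$. This proves the first claim.

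The relation $R=\{(x,x'):\pi(x)=\pi(x')\}$ is closed. Fix $(x,x')\in R$, and choose $f_1,\dots,f_k$ and $\eta_1,\dots,\eta_k$ whose minor is nonzero at $x$, hence at $x'$. Near both points $F=(f_1,\dots,f_k)$ is a submersion, and every $Df$ is a combination of the $Df_i$ because $r=k$. So on small neighborhoods $W\ni x$ and $W'\ni x'$ in which $F$ has connected fibers, we can write $\pi=\beta\circ F$ and $\pi=\beta'\circ F$.

Put $w_t=\e{t_1\eta_1}\cdots\e{t_k\eta_k}$. Since $\pi(w_t(x))=\pi(w_t(x'))$, the maps $\beta$ and $\beta'$ agree at $F(w_t(x))=F(w_t(x'))$ for small $t\in\RR^k$. By the choice of minor, these points fill a neighborhood of $F(x)$. After shrinking $W$ and $W'$ we therefore have
\[
R\cap(W\x W')=\{(z,z')\in W\x W':F(z)=F(z')\}.
\]
So Godement's criterion is met, and the fibers of $\pi$ are locally those of $F$.
\end{proof}

Recall that a Poisson map $\pi:X\to B$ is \emph{complete} if $f\circ\pi$ is complete whenever $f$ is. The next lemma, in the spirit of Palais's theorem on Lie algebras generated by complete fields \cite{P57}, says that it is enough to test a few functions.

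\begin{lemm}\label{complete}
Let $\pi$ be a Poisson map from a symplectic manifold $X$ onto a Poisson manifold $B$. If each cotangent space of $B$ is spanned by differentials of functions having complete pull-backs, then $\pi$ is complete.
\end{lemm}

\begin{proof}
Fix $b_0\in B$, and such functions $f_1,\dots,f_k$ whose differentials form a basis at $b_0$. Write $\phi^i$ for their flows, on $X$ as well as on $B$, and put $w_t=\phi^1_{t_1}\cdots\phi^k_{t_k}$. Then
\[
\frac{\partial w_t(x)}{\partial t_i}=\drag(f_{i,t}\circ\pi)(w_t(x)),
\qquad
f_{i,t}=f_i\circ(\phi^1_{t_1}\cdots\phi^{i-1}_{t_{i-1}})\inv.
\]
For $(t,b)$ near $(0,b_0)$, the $Df_{i,t}(w_t(b))$ still form a basis. Given $f\in C^\infty(B)$, the differential equation
\[
\sum_i\frac{dt_i}{ds}\,Df_{i,t}(w_t(b))=Df(w_t(b)),\qquad t(0)=0,
\]
therefore has a solution for $|s|<s_0$, with $s_0>0$ independent of $b$ near $b_0$. For every $x\in\pi\inv(b)$, the curve $w_{t(s)}(x)$ is then an integral curve of $\drag(f\circ\pi)$. So lifetimes are bounded below over a neighborhood of each point $b_0$. If $f$ is complete, a maximal integral curve with a finite endpoint would have a projection converging to some $b_0$, which is now impossible.
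\end{proof}

\begin{theo}\label{smoothness}
Let $\LF$ be a transitive system of imprimitivity on $X$. Then its base $B$ is a manifold, and has a unique Poisson structure for which the submersion $\pi$ is a Poisson map. This map is complete, and $G$ acts smoothly on $B$ by Poisson automorphisms. The $\FF$-orbits $U\subset B$ are the symplectic leaves, and they are blocks. In particular each \emph{little group} $G_U$ is a Lie subgroup.
\end{theo}

\begin{proof}
1. \emph{Each $\GG$-orbit $\OO\subset X$ is a manifold.} Consider the set
\begin{equation}\label{enlarged}
\LE=\LF\cup\{\la\Phi\circ\gamma,Z\ra:\gamma\in\GG,\ Z\in\LG\}.
\end{equation}
It is $\GG$-invariant and consists of complete functions, whose flows generate the normal subgroup $G\oo\FF$ of $\GG$. This subgroup has countable index. So by \eqref{orbits}, $\OO$ is a countable disjoint union of initial submanifolds permuted by $G$. We give it the disjoint union structure. Then $T_x\OO=\LE(x)$, and $G$ and the flows act smoothly on $\OO$.

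2. \emph{The base is a manifold.} We apply \eqref{quotient} to $X$, $\LF$ and $\VV=\drag\LE$. The rank $s(x)$ is $\GG$-invariant and depends only on $\pi(x)$. As $\GG$ is transitive on $B$, it is a constant $k$.

Suppose that $r(x)>k$ at some point. Then some $F=(f_0,\dots,f_k)$ with $f_i\in\LF$ is a submersion at $x$, and $F(X)$ has interior points in $\RR^{k+1}$. But transitivity gives $\pi(\OO)=B$, whence $F(X)=F(\OO)$. The restriction of $F$ to $\OO$ has rank at most $k$ everywhere, because $\VV$ spans the tangent spaces of $\OO$. So $F(\OO)$ has measure zero by Sard's theorem, a contradiction. Thus $r=s=k$, and $B$ is a manifold with $\Ker D\pi(x)=\LF(x)^\sigma$. Since $\pi$ is a surjective submersion, the action of $G$ on $B$ is smooth. Likewise each $f\in\LF$ descends to a smooth function $\dot f$, and the $D\dot f$ span every cotangent space.

3. \emph{The Poisson structure descends.} For $f,f'\in\LF$, the number $\{f,f'\}(x)$ is an entry of the matrix in \eqref{quotient}, so it depends only on $\pi(x)$. Hence the Poisson bivector of $X$ projects to $B$, where it defines a $G$-invariant Poisson structure. The map $\pi$ is complete by \eqref{complete}. The fields $\drag\dot f$ span the tangent spaces to the symplectic leaves, so the $\FF$-orbits are open in the leaves and hence equal to them. Being permuted transitively by $G$, the leaves have a common dimension. They thus form an invariant foliation, and each one satisfies \eqref{block}.
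\end{proof}

For commutative systems (\ref{commutative}b), we obtain the answer to the question of \cite[3.4a]{Z14}:

\begin{coro}\label{question}
If $G$ acts transitively on the base $B$ of a system of imprimitivity, then $\pi:X\to B$ is smooth for the homogeneous space structure of $B$.
\end{coro}

\begin{proof}
The action of $G$ on the manifold $B$ of \eqref{smoothness} is smooth and transitive, so $G/G_b\to B$ is a diffeomorphism.
\end{proof}

\begin{rema}
Our standing assumption of second countability is needed here. Let $\RR$ \emph{with the discrete topology} act on $T^*\RR$ by translations of the base, and take $\LF=C^\infty(\RR)$. The homogeneous space structure of $B$ is then discrete, and $\pi$ is not continuous.
\end{rema}

\section{The Induction Step}

Let $G$ act by automorphisms on a Poisson manifold $B$. By a hamiltonian $G$-space \emph{over $B$} we mean one equipped with an equivariant, complete Poisson map onto $B$. Isomorphisms are required to commute with these maps. Theorem \eqref{smoothness} leads us to classify such spaces when $G$ is transitive on the leaves. With disconnected normal subgroups in mind, we allow $U$ to consist of several leaves.

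\begin{theo}\label{induction_step}
Suppose that $G$ permutes the symplectic leaves of $B$ transitively. Let $U\subset B$ be a block consisting of countably many symplectic leaves, and $H$ its stabilizer. Then every hamiltonian $H$-space $(Y,\rho)$ over $U$ is inducible, and
\begin{equation}\label{over}
X=\Ind_H^GY,\qquad\pi([q,m,y])=q(\rho(y))
\end{equation}
defines an equivalence between
\begin{enumerate}
\item[\textup{(a)}] hamiltonian $H$-spaces $(Y,\rho)$ over $U$;
\item[\textup{(b)}] hamiltonian $G$-spaces $(X,\pi)$ over $B$.
\end{enumerate}
\end{theo}

\begin{proof}
Start with $(Y,\rho)$. By (\ref{blocks}a), $H$ acts properly on $G\x U$. Hence it acts properly on $G\x Y$, and \eqref{over} defines a smooth equivariant map onto $B$. Let $f\in C_c^\infty(B)$. Each $f\circ q$ is complete on $B$, hence on $U$, so $f\circ q\circ\rho$ is complete on $Y$. By (\ref{elementary}b), $f\circ\pi$ is complete and its flow covers
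\[
q(u)\mapsto q(\e{t\drag(f\circ q)}(u))=\e{t\drag f}(q(u)).
\]
So $\pi$ is a Poisson map, and it is complete by \eqref{complete}. We also have $\pi\inv(U)=C_Y$. The last assertion of \eqref{imprimitivity} therefore shows that isomorphisms over $B$ correspond bijectively to isomorphisms over $U$.

Now start with $(X,\pi)$. The image of $D\pi(x)$ contains the tangent spaces to the leaf and to the $G$-orbit through $\pi(x)$, so $\pi$ is a submersion (\ref{blocks}a). The set $C=\pi\inv(U)$ is a union of leaves of the pulled back foliation. There are countably many, since the fiber product $X\x_BU$ is a manifold. Thus $C$ is a block with stabilizer $H$. Moreover $\LF=\pi^*C_c^\infty(B)$ is a system of imprimitivity, with
\[
\LF(x)^\sigma=\Ker D\pi(x),\qquad D\pi(x)(\LF(x))=T_{\pi(x)}U\qquad(x\in C).
\]
It is thus adapted to $C$, and \eqref{imprimitivity} gives $X=\Ind_H^GY$ with $C=C_Y$.

By \eqref{inclusions}, $\pi$ is constant on the characteristic leaves of $C$. So it descends to a smooth $H$-equivariant surjection $\rho:Y\to U$, and \eqref{over} holds by equivariance. For $f\in C_c^\infty(B)$, the flow of $f\circ\pi$ preserves $C$ and its $2$-form. It therefore descends to $Y$, where it is the flow of $f\circ\rho$ and covers the flow of $f_{|U}$. As the differentials of the $f_{|U}$ span the cotangent spaces of $U$, the map $\rho$ is Poisson, and complete by \eqref{complete}.
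\end{proof}

\section{The Obstruction Step}

\subsection{The cocycle of a leaf}
Let a Lie group $H$ act symplectically on a \emph{connected} symplectic manifold $(U,\sigma_U)$. The action need not be hamiltonian or transitive. Let $p:\tilde U\to U$ be the universal covering, with group $\Gamma$ and base point $\tilde u_0$ above $u_0$. Write $\tilde H$ for the group of pairs $\ell=(h,\tilde h)$, where $h\in H$ and $\tilde h$ is a lift to $\tilde U$ of the action of $h$. The map $\ell\mapsto(h,\tilde h(\tilde u_0))$ identifies it with the covering $\{(h,\tilde u):h(u_0)=p(\tilde u)\}$ of $H$. By unique lifting, $\tilde H$ is then a Lie group acting smoothly on $\tilde U$, and we have an extension
\begin{equation}
1\longrightarrow\Gamma\longrightarrow\tilde H\longrightarrow H\longrightarrow1.
\end{equation}
Since $\tilde U$ is simply connected, this action has a unique moment map $\varphi:\tilde U\to\LH^*$ vanishing at $\tilde u_0$. As $\ell\inv\circ\varphi\circ\ell$ is another moment map, Souriau's cocycle \cite{S70}
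\begin{equation}\label{cocycle}
\theta(\ell)=\varphi(\ell(\tilde u))-\ell(\varphi(\tilde u))
\end{equation}
does not depend on $\tilde u$. A \emph{hamiltonian $(\tilde H,-\theta)$-space} $(V,\omega,\Upsilon)$ is defined like a hamiltonian $\tilde H$-space, except that its moment map obeys $\Upsilon(\ell(v))=\ell(\Upsilon(v))-\theta(\ell)$.

\subsection{Flat bundles}
On a product $\tilde U\x V$ the two cocycles cancel. This accounts for all spaces over $U$:

\begin{theo}\label{obstruction_step}
The assignment $V\mapsto Y=\tilde U\x_\Gamma V$, with $2$-form $p^*\sigma_U+\omega$, moment map $\varphi+\Upsilon$ and projection $\rho([\tilde u,v])=p(\tilde u)$, is an equivalence between
\begin{enumerate}
\item[\textup{(a)}] hamiltonian $(\tilde H,-\theta)$-spaces $(V,\omega,\Upsilon)$;
\item[\textup{(b)}] hamiltonian $H$-spaces $(Y,\tau,\Psi)$ over $U$.
\end{enumerate}
One recovers $V$ as the fiber $\rho\inv(u_0)$.
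\end{theo}

\begin{proof}
Given $V$, the map $\varphi+\Upsilon$ is $\tilde H$-equivariant, hence $\Gamma$-invariant. So the quotient $Y$ is a hamiltonian $H$-space. The map $\rho$ is Poisson, and it is complete because flows on $U$ lift to $\tilde U$. Conversely, let $Y$ be as in (b).

1. \emph{The tangent spaces split.} The gradients of the functions $f\circ\rho$ span $(\Ker D\rho)^\tau$, and $D\rho$ maps them to the $\drag f$ while preserving brackets. So $\rho$ is a submersion, and
\begin{equation}\label{splitting}
TY=\Ker D\rho\oplus(\Ker D\rho)^\tau,
\end{equation}
where $D\rho$ maps each fiber of the second, or \emph{horizontal}, summand symplectically onto a tangent space of $U$. In particular $V=\rho\inv(u_0)$ has a symplectic form $\omega$.

2. \emph{The horizontal distribution is a flat connection.} Given $u\in U$, choose $f_1,\dots,f_d\in C_c^\infty(U)$ whose gradients form a basis at $u$. Let $w_t$ be the product of their flows for times $t_1,\dots,t_d$, on $U$ as well as on $Y$. Then $t\mapsto w_t(u)$ maps a small ball diffeomorphically onto an open set $W$, and $(t,y)\mapsto w_t(y)$ trivializes $\rho$ over $W$, with fiber $\rho\inv(u)$. For fixed $t$ this map is symplectic. For fixed $y$ it is horizontal, by \eqref{orbits} applied to the gradients of $\rho^*C_c^\infty(U)$. The transition maps between these trivializations are therefore locally constant and symplectic. Since $\tilde U$ is simply connected, we get $\tilde U\x_UY=\tilde U\x V$, with $2$-form $p^*\sigma_U+\omega$.

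3. \emph{The action and moment map split.} The diagonal action of $\tilde H$ on $\tilde U\x_UY$ covers its action on $\tilde U$ and preserves the horizontal distribution. As $\tilde U$ is connected, it has the form $\ell(\tilde u,v)=(\ell(\tilde u),\ell(v))$ for a symplectic action on $V$. The quotient by $\Gamma$ is $Y$. By \eqref{moment}, $\Psi-\varphi$ has zero derivative along $\tilde U$, and is a moment map $\Upsilon$ for $V$. It has the required equivariance by \eqref{cocycle}.

Finally, an isomorphism $Y_1\to Y_2$ over $U$ preserves the horizontal distributions. So it lifts to $\mathrm{id}\x i$, for a unique isomorphism $i:V_1\to V_2$.
\end{proof}

\section{Synopsis}

Applying (\ref{smoothness}, \ref{induction_step}, \ref{obstruction_step}) in turn, we arrive at our main result.

\begin{theo}\label{synopsis}
Let $X$ be a hamiltonian $G$-space with a transitive system of imprimitivity, and $U$ an $\FF$-orbit in the base $B$. Then $B$ is a Poisson manifold, $U$ is a symplectic leaf, and $H=G_U$ is a Lie subgroup. There is a hamiltonian $(\tilde H,-\theta)$-space $V$, unique up to isomorphism, such that
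\begin{equation}\label{formula}
X=\Ind_H^G(\tilde U\x_\Gamma V)
\end{equation}
as hamiltonian $G$-spaces over $B$. Conversely, every hamiltonian $(\tilde H,-\theta)$-space $V$ defines by \eqref{formula} a hamiltonian $G$-space, on which $C_c^\infty(B)$ pulls back to a transitive system with base $B$.\qed
\end{theo}

For a commutative system, $U$ is a point, $\Gamma$ and $\theta$ are trivial, and we recover \cite[3.9]{Z14} without its smoothness hypothesis. Noncommutative systems detect the remaining subgroups:

\begin{coro}\label{detection}
Suppose that $G$ permutes the components of $X$ transitively. Then $X$ is induced from a Lie subgroup $H$ iff it has a transitive system of imprimitivity, one of whose little groups is an open subgroup of $H$.
\end{coro}

\begin{proof}
If $X=\Ind_H^GY$, each $H$-invariant open and closed subset of $Y$ defines a $G$-invariant one in $X$. So $H$ permutes the components of $Y$ transitively. The system \eqref{canonical} is then transitive, and the stabilizer in $H$ of a component is a little group. Conversely if $G_U$ is open in $H$, then $H(U)$ is a block made of countably many leaves, with stabilizer $H$. So \eqref{induction_step} applies.
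\end{proof}

\specialsection*{\textbf{Chapter III: Applications}}

\section{The Unconditional Mackey Machine}

Let $N$ be a normal Lie subgroup of $G$, so that $G$ acts on $\LN^*$. For any homogeneous hamiltonian $G$-space, the set $\Phi(X)_{|\LN}$ is a single orbit $G(c)$. The next theorem therefore covers all such spaces.

\begin{theo}\label{machine}
Let $N$ be any normal Lie subgroup of $G$, let $c\in\LN^*$, and put $U=N(c)$. Then $H=G_U=NG_c$ is a Lie subgroup, and
\begin{equation}
V\mapsto X=\Ind_H^G(N\x_{N_c}V)
\end{equation}
is an equivalence between
\begin{enumerate}
\item[\textup{(a)}] hamiltonian $G_c$-spaces $(V,\omega,\Upsilon)$ with $\Upsilon(V)_{|\LN_c}=\{c_{|\LN_c}\}$;
\item[\textup{(b)}] hamiltonian $G$-spaces $(X,\sigma,\Phi)$ with $\Phi(X)_{|\LN}=G(c)$.
\end{enumerate}
The space $X$ is homogeneous, respectively a coadjoint orbit, iff $V$ is.
\end{theo}

\begin{proof}
Call a hamiltonian $H$-space $(Y,\tau,\Psi)$ \emph{primary} if $\Psi(Y)_{|\LN}=U$.

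1. \emph{Induction is an equivalence from primary spaces to \textup{(b)}.} The orbit $B=G(c)$ is an initial Poisson submanifold of $\LN^*$, whose symplectic leaves are the $N\oo$-orbits in it. In it $U$ is a block with stabilizer $H$. So (\ref{blocks}a) makes $H$ a Lie subgroup, with $\LH=\LN+\LG_c$.

For $X$ in (b), the map $\Phi_{|\LN}:X\to B$ is smooth and Poisson. It is complete by \eqref{complete}, applied to the linear functions on $\LN^*$. In the same way $\Psi_{|\LN}$ makes each primary space a space over $U$. Now in \eqref{over} we have
\[
\Phi([q,m,y])_{|\LN}=q(\Psi(y)_{|\LN}),
\]
so $\pi=\Phi_{|\LN}$ iff $\rho=\Psi_{|\LN}$. Isomorphisms automatically respect these maps, and the claim follows from \eqref{induction_step}.

2. \emph{The class \textup{(a)} is equivalent to that of primary spaces.} For closed $N$ this is \cite[Thm 2.2]{IZ15}. We give the argument to show that closedness plays no part. Let $V$ be as in (a). As $\Upsilon_{|\LN_c}$ is constant, $N_c\oo$ acts trivially on $V$. Since $U=N/N_c=H/G_c$, we may put
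\[
Y=N\x_{N_c}V=H\x_{G_c}V.
\]
This is covered by $(N/N_c\oo)\x V$, and the sum of $\omega$ and the orbit's $2$-form descends to an $N$-invariant symplectic form $\tau$. It is also $G_c$-invariant, for $k\in G_c$ acts by $[n,v]\mapsto[knk\inv,k(v)]$. Because $\LH=\LN+\LG_c$ and $\LN\cap\LG_c=\LN_c$, the conditions
\[
\Psi(v)_{|\LN}=c,\qquad\Psi(v)_{|\LG_c}=\Upsilon(v)
\]
define a $G_c$-equivariant map $V\to\LH^*$. It extends to an $H$-equivariant map $\Psi$ on $Y$.

To see that $\Psi$ is a moment map, it suffices to check the first relation \eqref{moment} at points $v\in V$. For $Z\in\LN$ it holds because it holds on $U$. For $Z\in\LG_c$ it holds on $T_vV$ because $\Upsilon$ is a moment map. On the remaining vectors $Z'(v)$, $Z'\in\LN$, its left side is zero and its right side is $\la c,[Z,Z']\ra=0$. So $Y$ is a primary space.

Conversely let $Y$ be primary, $\rho=\Psi_{|\LN}$ and $V=\rho\inv(c)$. The splitting \eqref{splitting}, whose proof did not use connectedness, reads $T_vY=T_vV\oplus\LN(v)$. So $V$ is symplectic, and belongs to (a) with $\Upsilon=\Psi_{|\LG_c}$. The equivariant diffeomorphism $H\x_{G_c}V\to Y$, $[h,v]\mapsto h(v)$, matches the $2$-forms and moment maps at points of $V$, hence everywhere. Isomorphisms correspond by restriction to $V$ and equivariant extension.

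3. \emph{Homogeneity is preserved.} We have $X/G=C_Y/H$ and $Y/H=V/G_c$. So it suffices to see that $N_c\oo$, which fixes each $v\in V$, is transitive on the fiber $\{m\in\LG^*:m_{|\LH}=\Psi(v)\}$ of $C_Y\to Y$. This is Pukánszky's lemma (\cite[Lemma 2]{P78}, \cite[\S7]{Z14}). Indeed any such $m$ extends $c$, so $\ann(\LN(m))=\LG_c$ and
\[
\ann(\LH)=\ann(\LG_c)\cap\ann(\LN)=\LN(m)\cap\ann(\LN)=\LN_c(m).
\]
All $N_c\oo$-orbits in the fiber are thus open, and the fiber is connected.

4. \emph{Coadjoint orbits are preserved.} If $m_{|\LN}=c$, then $\Phi\inv(m)$ lies in $C_Y$ and equals $\{m\}\x\Upsilon\inv(m_{|\LG_c})$. Every value of $\Phi$ is conjugate to such an $m$, and every value of $\Upsilon$ is the restriction of one. So $\Phi$ is injective iff $\Upsilon$ is.
\end{proof}

\begin{rema}
Suppose that $N$ is closed, and extend $c_{|\LN_c}$ to some $\mu\in\LG_c^*$. Replacing $\Upsilon$ by $\Upsilon-\mu$ identifies the class (\ref{machine}a) with that of hamiltonian $(G_c/N_c\oo,-\vartheta)$-spaces, where $\vartheta(k)=\mu-k(\mu)$ represents the Mackey obstruction of \cite{IZ15,Z14}. Thus \cite[9.1]{Z14} remains true when the hypothesis that $G_U$ be closed is deleted.
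\end{rema}

\section{Dense Little Groups}

\begin{exem}[Mautner's group]
We return to the case excluded in \cite[7.7]{Z14}. Let $\lambda:\RR\to T=\mathbf U(1)^2$ be an irrational winding, and $G=(T\x\RR)\ltimes\CC^2$, where $(a,t)$ acts on $\CC^2$ by $a\lambda(t)\inv$. Take $N=\RR\ltimes\CC^2$ and $\la c,(t,b)\ra=\operatorname{Re}(b_1+b_2)$. Then $N_c$ is a real hyperplane in $\CC^2$, so $U$ is diffeomorphic to a plane. The stabilizer $G_c$ is the product of $N_c$ with the central subgroup $\{(\lambda(t),t,0)\}\cong\RR$. Hence $H=\{(a,t,b):a\in\lambda(\RR)\}$ is dense.

By \eqref{machine}, the hamiltonian $G$-spaces above $G(c)$ are exactly the spaces $\Ind_H^G(U\x V)$, where $V$ is any hamiltonian $\RR$-space. The homogeneous ones arise when $V$ is a point. They form a one-parameter family of four-dimensional coadjoint orbits.
\end{exem}

\begin{exem}[A space induced from no proper closed subgroup]\label{dense}
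Let $G=\RR$ act on $Q=(\RR/\ZZ)\x(\RR/\sqrt2\,\ZZ)\x\RR$ by
\[
t(x_1,x_2,s)=(x_1+(1-s)t,\ x_2+st,\ s).
\]
Put $X=T^*Q$ and $H=\ZZ+\sqrt2\,\ZZ$. The map $x_1+x_2:X\to\RR/H$ is equivariant, and its fibers are the leaves of the invariant closed form $dx_1+dx_2$. So its zero fiber is a block with stabilizer $H$. The intransitive system $\LF=C^\infty(Q)$ is adapted to it, since $\LF(x)=\LF(x)^\sigma$ is tangent to the cotangent fibers. Therefore $X$ is induced from $H$ \eqref{imprimitivity}.

On the other hand, the points of the zero section where $s=0$ and $s=1$ have stabilizers $\ZZ$ and $\sqrt2\,\ZZ$. If $X$ is induced from $K$, it maps equivariantly to $\RR/K$, so $K$ contains both stabilizers and is dense. In particular every transitive commutative system on $X$ consists of constants, whereas \eqref{detection} provides a transitive system with little group $H$.
\end{exem}

\section{Intransitive Systems}

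Transitivity is the one hypothesis on the system that remains in \eqref{synopsis}. It cannot be replaced by a dynamical condition on the base:

\begin{exem}
Let $G=\ZZ$ act on $X=T^*S^1$ through an irrational rotation, and take $\LF=C^\infty(S^1)$. The action on the base is free, minimal and uniquely ergodic. Yet $X$ is not induced from a proper subgroup of $\ZZ$, because all such induced spaces are disconnected.
\end{exem}

We do not classify intransitive systems. But the analog of their irreducible constituents, namely the orbits in the image of the joint moment map $\Phi\x\pi:X\to\LG^*\x B$, can always be described.

\begin{theo}\label{constituents}
Let $\LF$ be any system of imprimitivity on $X$. Then $\GG$ acts on the image of $\Phi\x\pi$. Let $\OO\subset X$ be a $\GG$-orbit and $M$ its image. Then the quotient $M$ of $\OO$ is a manifold, and $\sigma_{|\OO}$ and $\Phi_{|\OO}$ descend to make it a hamiltonian $G$-space, on which $\LF$ is a transitive system. In the resulting decomposition
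\[
M=\Ind_H^G(\tilde U\x_\Gamma V),
\]
$\Upsilon$ identifies $V$ with an orbit of the affine action $\mu\mapsto\ell(\mu)-\theta(\ell)$ of $\tilde H$ on $\LH^*$.
\end{theo}

\begin{proof}
If $\phi_t$ is the flow of $f\in\LF$, then \eqref{moment} gives
\[
\frac d{dt}\la\Phi(\phi_t(x)),Z\ra=-\frac d{ds}(f\circ\e{sZ}\circ\phi_t)(x)\Big|_{s=0},
\]
which depends only on $\pi(x)$. So $\FF$, like $G$, permutes the fibers of $\Phi\x\pi$. These fibers are consequently the common level sets of the functions $\LE$ of \eqref{enlarged}.

Step 1 in the proof of \eqref{smoothness} did not use transitivity, so $\OO$ is a manifold with tangent spaces $\LE(x)$. Apply \eqref{quotient} on $\OO$, to the functions $\LE$ and the fields $\drag\LE$. Here $r=s$ because the fields span the tangent spaces, and this rank is constant by homogeneity. So $M$ is a manifold, and the derivative of $\OO\to M$ has kernel $\LE(x)\cap\LE(x)^\sigma$, which is the kernel of $\sigma_{|\OO}$. The flows of $\LE$ descend to $M$. So do the functions $\sigma(\drag f',\drag f)$ for $f,f'\in\LE$, being entries of the matrix in \eqref{quotient}. Hence $\sigma_{|\OO}$ descends to a symplectic form, for which the descended functions generate the descended flows. Thus $M$ is a hamiltonian $G$-space carrying the system $\LF$. This system is transitive because $\GG$ is transitive on $M$.

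Now apply \eqref{synopsis} to $M$, and write $Y=\tilde U\x_\Gamma V$. The stabilizer of $C_Y$ in $\GG$ is $H\FF$, which is therefore transitive on $C_Y$ and on $Y$. On $Y$ the flows of $\LF$ are horizontal, so the natural surjection $Y\to V/\tilde H$ is invariant under both $H$ and $\FF$. Hence $V$ is homogeneous. Finally, two points $v,v'$ of $V=\rho\inv(u_0)$ with the same image under $\Upsilon$ have lifts $(m,v),(m,v')\in C_Y$ with the same image under $\Phi\x\pi$. That map is injective on $M$, so $v=v'$.
\end{proof}

\begin{thebibliography}{KMS93}

\bibitem[BWZ24]{BWZ24} G. Barbieri, J. Watts and F. Ziegler, \emph{Remarks on diffeological Frobenius reciprocity}, arXiv:2403.03927.

\bibitem[B67]{B67} N. Bourbaki, \emph{Variétés différentielles et analytiques. Fascicule de résultats}, Hermann, Paris, 1967.

\bibitem[CW99]{CW99} A. Cannas da Silva and A. Weinstein, \emph{Geometric Models for Noncommutative Algebras}, Amer. Math. Soc., Providence, 1999.

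\bibitem[G78]{G78} P. Green, \emph{The local structure of twisted covariance algebras}, Acta Math. \textbf{140} (1978), 191--250.

\bibitem[IZ15]{IZ15} P. Iglesias-Zemmour and F. Ziegler, \emph{Primary spaces, Mackey's obstruction, and the generalized barycentric decomposition}, J. Symplectic Geom. \textbf{13} (2015), no.~1; arXiv:1203.5723.

\bibitem[KKS78]{KKS78} D. Kazhdan, B. Kostant and S. Sternberg, \emph{Hamiltonian group actions and dynamical systems of Calogero type}, Comm. Pure Appl. Math. \textbf{31} (1978), 481--507.

\bibitem[KMS93]{KMS93} I. Kol\'a\v r, P. W. Michor and J. Slov\'ak, \emph{Natural Operations in Differential Geometry}, Springer, Berlin, 1993.

\bibitem[L98]{L98} N. P. Landsman, \emph{Mathematical Topics between Classical and Quantum Mechanics}, Springer, New York, 1998.

\bibitem[L06]{L06} N. P. Landsman, \emph{Lie groupoids and Lie algebroids in physics and noncommutative geometry}, J. Geom. Phys. \textbf{56} (2006), 24--54.

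\bibitem[L94]{L94} Z. Li, \emph{The Mackey obstruction and the coadjoint orbits}, Trans. Amer. Math. Soc. \textbf{346} (1994), 693--705.

\bibitem[M58]{M58} G. W. Mackey, \emph{Unitary representations of group extensions. I}, Acta Math. \textbf{99} (1958), 265--311.

\bibitem[MW74]{MW74} J. Marsden and A. Weinstein, \emph{Reduction of symplectic manifolds with symmetry}, Rep. Math. Phys. \textbf{5} (1974), 121--130.

\bibitem[M10]{M10} I. Mykytyuk, \emph{Structure of the coadjoint orbits of Lie groups}, arXiv:1007.2446.

\bibitem[OR04]{OR04} J.-P. Ortega and T. S. Ratiu, \emph{Momentum Maps and Hamiltonian Reduction}, Birkhäuser, Boston, 2004.

\bibitem[P57]{P57} R. S. Palais, \emph{A global formulation of the Lie theory of transformation groups}, Mem. Amer. Math. Soc. \textbf{22} (1957).

\bibitem[P78]{P78} L. Pukánszky, \emph{Unitary representations of Lie groups with cocompact radical and applications}, Trans. Amer. Math. Soc. \textbf{236} (1978), 1--49.

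\bibitem[S70]{S70} J.-M. Souriau, \emph{Structure des systèmes dynamiques}, Dunod, Paris, 1970.

\bibitem[S74]{S74} P. Stefan, \emph{Accessible sets, orbits, and foliations with singularities}, Proc. London Math. Soc. \textbf{29} (1974), 699--713.

\bibitem[S73]{S73} H. J. Sussmann, \emph{Orbits of families of vector fields and integrability of distributions}, Trans. Amer. Math. Soc. \textbf{180} (1973), 171--188.

\bibitem[T67]{T67} M. Takesaki, \emph{Covariant representations of $C^*$-algebras and their locally compact automorphism groups}, Acta Math. \textbf{119} (1967), 273--303.

\bibitem[X91]{X91} P. Xu, \emph{Morita equivalence of Poisson manifolds}, Comm. Math. Phys. \textbf{142} (1991), 493--509.

\bibitem[Z96]{Z96} F. Ziegler, \emph{Méthode des orbites et représentations quantiques}, thesis, Marseille, 1996; arXiv:1011.5056.

\bibitem[Z14]{Z14} F. Ziegler, \emph{Symplectic Mackey theory}, arXiv:1410.7950.

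\end{thebibliography}

\end{document}
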